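\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\makeatletter
\@addtoreset{paragraph}{subsection}
\makeatother
\renewcommand{\theparagraph}{\S\thesubsection.\arabic{paragraph}}
\titleformat{\paragraph}[runin]{\normalfont\normalsize\bfseries}{\theparagraph}{0.5em}{}[:]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

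\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\qandq}{\quad\text{and}\quad}

\title{\LARGE\textsc{Supergravity backgrounds with any number\\ of Killing spinors up to sixteen}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duff and Liu asked which numbers $N$ of supersymmetries a vacuum of M-theory can preserve, and Duff conjectured a list that omits $N=7,9,11,13,15$. We settle the question in the range $N\le 16$ by showing that every value occurs. For each such $N$ we construct a geodesically complete solution of eleven-dimensional supergravity on $\R^{11}$, with polynomial coefficients, that has exactly $N$ Killing spinors on every connected open set. The solutions are pp-waves whose rotation and 4-form flux contain the same abelian instanton. They reduce to type IIA solutions with the same numbers of Killing spinors.
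\end{abstract}

\tableofcontents

\phantomsection
\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

A \emph{background} of eleven-dimensional supergravity \cite{CJS} is a Lorentzian spin manifold $(M^{11},g)$ with a closed 4-form $F$ such that
\begin{equation}
\label{eq:EM}\tag{EM}
\Ric(X,Y)=\tfrac12\langle i_XF,i_YF\rangle-\tfrac16|F|^2g(X,Y)
\qandq
d{*F}+\tfrac12F\wedge F=0 .
\end{equation}
Its supersymmetries are the \emph{Killing spinors}, the sections $\varepsilon$ of the real spinor bundle that solve the gravitino equation
\begin{equation}
\label{eq:KS}\tag{KS}
\nabla_X\varepsilon=\tfrac1{24}\,(3F\cdot X-X\cdot F)\cdot\varepsilon
\qquad\text{for all } X\in TM .
\end{equation}
They form a vector space of dimension $N\le32$. When $F=0$ they are parallel spinors, and Levi-Civita holonomy allows only a few values of $N$. The supersymmetry algebra, on the other hand, allows all values \cite{GH00}. Duff and Liu \cite{DL} singled out the determination of the possible $N$ as one of two basic unanswered questions about M-theory. Duff \cite[\S6 and Notes added]{Duff} conjectured, on the basis of the representations of generalised holonomy groups, that
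\begin{equation}
\label{eq:Duff}\tag{D}
N\in\{0,1,2,3,4,5,6,8,10,12,14,16,18,20,22,24,26,28,32\}.
\end{equation}

The examples agreed with this list. Branes at angles give $N=5$ but not $N=7$ \cite{OT}. Plane waves give $N=18,20,22,24,26$ \cite{CLP,GH02,Michelson}, and $N=28$ occurs in type IIB. The value $N=14$ was found on a G\"odel universe \cite{HT03} after \eqref{eq:Duff} had predicted it; the values known at that point were exactly those in \eqref{eq:Duff}, see \cite[\S3.2]{Hull03}. Later work concentrated on $N>16$, where backgrounds are locally homogeneous \cite{FH}. In that range $N=30$ and $N=31$ have been excluded \cite{GGP}, and further rigidity results were obtained recently in \cite{DGS}.

For $N\le16$, the list omits the five values $7,9,11,13,15$. We show that all five occur. This answers the question of Duff and Liu for $N\le 16$ and disproves \eqref{eq:Duff}. We do not address $N>16$.

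\begin{theoremA}[Theorem~\ref{thm:main} and Corollary~\ref{cor:IIA}]
\label{thmA}
For every integer $0\le N\le16$ there is a geodesically complete background $(\R^{11},g,F)$, with polynomial coefficients, whose space of Killing spinors has dimension exactly $N$ on every non-empty connected open subset. Each such $N$ is also the number of Killing spinors of a type IIA background on $\R^{10}$.
\end{theoremA}

Since the count is local, these values do not arise from a quotient or from a choice of spin structure.

\paragraph*{Waves and standard spinors}
Our backgrounds have the form
\begin{equation}
\label{eq:wave}\tag{W}
g=2\,du\,(dv+A)+H\,du^2+\sum_{i=1}^9dx_i^2,
\qquad
F=du\wedge\xi,
\end{equation}
where $A$, $H$ and $\xi$ are a 1-form, a function and a 3-form on $\R^9$. We call these \emph{waves}. A Killing spinor is \emph{standard} if it is annihilated by Clifford multiplication with $du$. The standard Killing spinors are controlled by a single function on $\R^9$ with values in $\so(16)\cong\Lambda^2\R^9\oplus\Lambda^3\R^9$, made from $B=dA$ and $\xi$. There are sixteen of them when $B$ and $\xi$ are constant. In general we have the following.

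\begin{theoremA}[Proposition~\ref{prop:gap} and Theorem~\ref{thm:low}]
\label{thmB}
The possible numbers of standard Killing spinors of a wave background are exactly $0,1,\dots,12$ and $16$. Each of the values $0,\dots,12$ is attained by a wave background with no other Killing spinors.
\end{theoremA}

\paragraph*{Instanton waves}
By Theorem~\ref{thmB}, a wave with $N=13$ or $N=15$ needs non-standard Killing spinors. To obtain an odd number of them, we put the same closed anti-self-dual 2-form $\beta$ on $\R^4$ into both $B$ and $\xi$. This destroys four standard spinors and confines the non-standard ones to a space of dimension four. On that space a suitable constant flux acts through a \emph{symmetric} matrix, whose eigenvalues can have odd multiplicity. Write
\[
\omega_1=dx^{12}+dx^{34},\qquad \omega_2=dx^{13}+dx^{42},\qquad \omega_3=dx^{14}+dx^{23}.
\]

\begin{theoremA}[Theorem~\ref{thm:high}]
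\label{thmC}
Let $\beta\not\equiv0$ be a closed anti-self-dual 2-form on $\R^4$ with $\beta(0)=0$, and let $m_0,\dots,m_3\in\R$. Then
\[
B=\beta-m_0\,dx^{89},\quad
\xi=\beta\wedge dx^9+m_0\,dx^{567}+\sum_{a=1}^3m_a\,\omega_a\wedge dx^{4+a},\quad
H=-\sum_{a=1}^3m_a^2x_{4+a}^2
\]
define a background with exactly
\[
N=12+\#\bigl\{s\in\{\pm1\}^3:\ s_1s_2s_3=-1,\ \ s_1m_1+s_2m_2+s_3m_3=m_0\bigr\}
\]
Killing spinors. In particular, $m_0=m_1=m_2=m_3=1$ gives $N=15$.
\end{theoremA}

\paragraph*{Earlier constructions}
The ansatz \eqref{eq:wave} with $A=0$ is due to Hull \cite{Hull84}, and backgrounds with a null Killing spinor were described in general by Gauntlett, Gutowski and Pakis \cite{GGPa}. For constant $\xi$, the Killing spinors were analysed in \cite{FP,CLP,GH02}. We follow the light-cone decomposition of those papers, and we take from \cite{GH02} the use of $\so(16)\cong\Lambda^2\oplus\Lambda^3$ and of commuting Clifford monomials.

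Using one Maxwell field in both the metric and the flux is the idea behind the chiral null models of Horowitz and Tseytlin \cite{HT95}. The supersymmetry of such fields in ten dimensions is covered by the type I classification \cite{GPRS}. We expect that $N=8+1$ and $N=8+3$ could also be extracted from there, using abelian $\mathrm{Spin}(7)$- and $\mathrm{Sp}(2)$-instantons, although we have not seen this recorded. Duff himself observes that $N=9$ arises if asymmetric orbifolds are admitted as vacua \cite[Notes added]{Duff}; these are not supergravity backgrounds. We know of no earlier background with $N=7$, $13$ or $15$.

\medskip
In \S\ref{sec:theory} we reduce \eqref{eq:EM} and \eqref{eq:KS} for waves, count the standard spinors and introduce instanton waves. In \S\ref{sec:examples} we construct two families, for $N\le12$ and for $13\le N\le16$, and deduce Theorem~\ref{thmA}. Appendix~\ref{app:connection} contains the connection and the Ricci tensor of a wave.

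\paragraph*{Notation and conventions}
Metrics have signature $(-,+,\dots,+)$, and $X\cdot X=g(X,X)$ in the Clifford algebra. Equation \eqref{eq:KS} is the index-free form of \cite[(7)--(8)]{GH02}. In addition:
\begin{itemize}
\item Indices $i,j,k$ range over $1,\dots,9$ and are summed when repeated. Indices $a,c$ range over $1,2,3$ and are summed only when indicated. The forms $dx^{i_1\cdots i_r}=dx_{i_1}\wedge\dots\wedge dx_{i_r}$ with increasing indices are orthonormal, and $\Delta=\partial_i\partial_i$.
\item $S=\R^{16}$ is Euclidean, $\gamma_1,\dots,\gamma_8$ are anticommuting symmetric involutions of $S$, and $\gamma_9=\gamma_1\cdots\gamma_8$. Forms on $\R^9$ act on $S$ by $\gamma(dx^{i_1\cdots i_r})=\gamma_{i_1}\cdots\gamma_{i_r}$ for distinct indices.
\item There are two irreducible Clifford modules in eleven dimensions, and exchanging them changes the sign of $F$ in \eqref{eq:KS}. Waves satisfy $F\wedge F=0$, so \eqref{eq:EM} is unaffected by this sign and the choice is immaterial.
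\end{itemize}

\section{Killing spinors on waves}
\label{sec:theory}

In \S\ref{subsec:equations} we write the field equations and the gravitino equation in terms of data on $\R^9$. In \S\ref{subsec:standard} we count the standard Killing spinors by linear algebra. In \S\ref{subsec:instanton} we specialise to waves whose only non-constant flux is an instanton on $\R^4$.

\subsection{The reduced equations}
\label{subsec:equations}

Consider a wave \eqref{eq:wave} with smooth data, and put $B=dA=\frac12B_{ij}\,dx^{ij}$. We use the frame
\begin{equation}
\label{eq:frame}
E_+=\partial_u-\tfrac12H\partial_v,\qquad E_-=\partial_v,\qquad E_i=\partial_i-A_i\partial_v,
\end{equation}
whose only non-zero inner products are $g(E_+,E_-)=1$ and $g(E_i,E_j)=\delta_{ij}$.

\paragraph{Field equations and completeness}
The field equations are linear in $B$, $\xi$ and $H$, apart from one source term.

\begin{lemma}
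\label{lem:field}
A wave is a background if and only if
\begin{equation}
\label{eq:field}
d^*B=0,\qquad d\xi=0=d^*\xi,\qquad \Delta H=|B|^2-|\xi|^2 .
\end{equation}
If $H$ is a quadratic form, then $g$ is geodesically complete.
\end{lemma}

\begin{proof}
We have $F\wedge F=0$, $|F|^2=0$ and $*F=\pm du\wedge *_9\xi$. Thus the equations for $F$ say that $\xi$ is closed and coclosed. The right-hand side of the Einstein equation is $\frac12|\xi|^2du^2$. Comparing with \eqref{eq:ricci} gives the other two conditions in \eqref{eq:field}.

Write the velocity of a geodesic as $\kappa E_++\dot x_iE_i+wE_-$. By \eqref{eq:LC},
\[
\dot\kappa=0,\qquad
\ddot x_j=\tfrac12\kappa^2\partial_jH-\kappa B_{ij}\dot x_i,\qquad
\dot w=-\tfrac12\kappa\,\partial_iH\,\dot x_i .
\]
Since $B$ is skew, $\frac{d}{dt}|\dot x|^2=\kappa^2\partial_jH\,\dot x_j$. For quadratic $H$ it follows that $|x|^2+|\dot x|^2$ grows at most exponentially, so $x(t)$ exists for all $t$. Then $u$, $w$ and $v$ are obtained by integration.
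\end{proof}

\paragraph{The gravitino equation}
In the frame \eqref{eq:frame}, a spinor field is a pair $(\chi,\eta)$ of $S$-valued functions, with Clifford multiplication
\begin{equation}
\label{eq:clifford}
E_i\cdot(\chi,\eta)=(\gamma_i\chi,-\gamma_i\eta),\qquad
E_-\cdot(\chi,\eta)=(\eta,0),\qquad
E_+\cdot(\chi,\eta)=(0,2\chi).
\end{equation}
Since $du=g(E_-,\cdot)$, the standard spinors are those with $\eta=0$. Put $\theta=\gamma(\xi)$ and $b=\gamma(B)$, and define matrix-valued functions on $\R^9$ by
\begin{equation}
\label{eq:LQX}
L=\theta-b,\qquad Q=\theta+3b,\qquad
X_i=\tfrac18(\theta+b)\gamma_i+\tfrac1{24}\gamma_i(\theta-3b).
\end{equation}
We shall use the identity
\begin{equation}
\label{eq:commutator}
[\gamma(B),\gamma_i]=-2B_{ij}\gamma_j,
\end{equation}
valid for any 2-form $B$.

\begin{lemma}
\label{lem:KS}
A pair $(\chi,\eta)$ is a Killing spinor if and only if it is independent of $v$ and
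\begin{align}
\partial_i\eta&=0, & 12\,\partial_u\eta&=Q\eta, \label{eq:eta}\\
\partial_i\chi&=X_i\eta, & 4\,\partial_u\chi&=-L\chi+\gamma(dH)\eta . \label{eq:chi}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:clifford}, $F\cdot(\chi,\eta)=(-\theta\eta,0)$. Hence the right-hand side of \eqref{eq:KS}, for $X=E_-,E_i,E_+$ respectively, is
\[
0,\qquad
\bigl(\tfrac1{24}(3\theta\gamma_i+\gamma_i\theta)\eta,\ 0\bigr),\qquad
\bigl(-\tfrac14\theta\chi,\ \tfrac1{12}\theta\eta\bigr).
\]
Also $E_-\cdot E_j\cdot(\chi,\eta)=(-\gamma_j\eta,0)$. So \eqref{eq:spin} and \eqref{eq:commutator} give
\begin{align*}
\nabla_{E_-}(\chi,\eta)&=\partial_v(\chi,\eta),\\
\nabla_{E_i}(\chi,\eta)&=E_i(\chi,\eta)-\bigl(\tfrac18[b,\gamma_i]\eta,\ 0\bigr),\\
\nabla_{E_+}(\chi,\eta)&=E_+(\chi,\eta)-\tfrac14\bigl(b\chi+\gamma(dH)\eta,\ b\eta\bigr),
\end{align*}
where $E_i(\chi,\eta)$ and $E_+(\chi,\eta)$ denote derivatives of the components. The equation along $E_-$ is independence of $v$. The other two are then \eqref{eq:eta} and \eqref{eq:chi}.
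\end{proof}

\begin{lemma}
\label{lem:local}
Suppose that $A$, $H$ and $\xi$ are real analytic. Then every Killing spinor on a non-empty connected open set $U\subset\R^{11}$ extends uniquely to a Killing spinor on $\R^{11}$.
\end{lemma}

\begin{proof}
Killing spinors are the parallel sections of an analytic connection $\mathcal D$. Given one, $\varepsilon$, on $U$, fix $z\in U$ and transport $\varepsilon(z)$ along the straight lines through $z$. This gives an analytic section $\tilde\varepsilon$ on $\R^{11}$ that equals $\varepsilon$ near $z$. So $\mathcal D\tilde\varepsilon$ vanishes near $z$, and hence everywhere. A parallel section on a connected set is determined by its value at one point, which gives both $\tilde\varepsilon|_U=\varepsilon$ and uniqueness.
\end{proof}

From now on, Killing spinors are defined on all of $\R^{11}$.

\subsection{Standard Killing spinors}
\label{subsec:standard}

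A product of $r$ distinct matrices $\gamma_i$, with $1\le r\le8$, anticommutes with some $\gamma_j$ and is therefore traceless. It follows that the $36+84=120$ skew matrices $\gamma_i\gamma_j$ and $\gamma_i\gamma_j\gamma_k$, with increasing indices, are mutually orthogonal. Thus
\begin{equation}
\label{eq:so16}
\gamma:\Lambda^2\R^9\oplus\Lambda^3\R^9\longrightarrow\so(S)
\ \text{ is an isomorphism, and }\
\tr\bigl(\gamma(\alpha)\gamma(\alpha')\bigr)=-16\langle\alpha,\alpha'\rangle .
\end{equation}
In particular, $L$ determines $B$ and $\xi$. Define
\[
V=\sum_{x\in\R^9}\operatorname{im}\bigl(L(x)-L(0)\bigr)
\qandq
\widehat V=\sum_{n\ge0}L(0)^nV .
\]

\begin{lemma}
\label{lem:standard}
The space of standard Killing spinors of a wave has dimension $16-\dim\widehat V$.
\end{lemma}

\begin{proof}
For $\eta=0$, Lemma~\ref{lem:KS} says that $\chi=\chi(u)$ and $4\chi'=-L(x)\chi$ for every $x$. The matrices $L(x)-L(0)$ are skew, so their common kernel is $V^\perp$. The condition is therefore that $\chi(u)=e^{-uL(0)/4}\chi(0)$ lies in $V^\perp$ for all $u$. As $L(0)$ is skew, this holds if and only if $\chi(0)\perp\widehat V$.
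\end{proof}

\begin{remark}
Waves with harmonic $\xi$ are sometimes said always to have sixteen standard Killing spinors; see for instance \cite[\S1]{GH02}. By Lemma~\ref{lem:standard}, this holds precisely when $B$ and $\xi$ are constant, which covers the solutions analysed there.
\end{remark}

\begin{proposition}
\label{prop:gap}
A wave background has either sixteen standard Killing spinors or at most twelve.
\end{proposition}

\begin{proof}
Suppose that $1\le\dim V\le3$. Choose a 3-dimensional subspace containing $V$, with an oriented orthonormal basis $v_1,v_2,v_3$, and choose a point at which $dL\ne0$. At that point each $\partial_iL$ is skew with image in this subspace. So there are 1-forms $w_1,w_2,w_3$, not all zero, such that
\[
(\partial_iL)\,v_c=\sum_aw_a(\partial_i)\,v_a\times v_c .
\]
Since $B$ and $\xi$ are closed and coclosed, $\gamma_i\,\partial_iL=0$. Applying this to $v_1,v_2,v_3$ gives
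\[
\gamma(w_a)v_c=\gamma(w_c)v_a\qquad\text{for } a\ne c .
\]
Taking norms shows that $|w_a|=|w_c|$. Taking the inner product with $\gamma(w_a)v_a$ shows that $\langle w_a,w_c\rangle=0$. After a common rescaling, the $\Gamma_a=\gamma(w_a)$ are anticommuting involutions with $v_c=\Gamma_a\Gamma_cv_a$. Then
\[
v_3=\Gamma_2\Gamma_3v_2=\Gamma_2\Gamma_3\Gamma_1\Gamma_2v_1=\Gamma_3\Gamma_1v_1=-v_3,
\]
a contradiction. Hence $V=0$ or $\dim V\ge4$, and Lemma~\ref{lem:standard} applies.
\end{proof}

\subsection{Instanton waves}
\label{subsec:instanton}

\paragraph{Chiral decomposition}
The matrices
\[
p=-\gamma_1\gamma_2\gamma_3\gamma_4
\qandq
q=-\gamma_5\gamma_6\gamma_7\gamma_8
\]
are commuting symmetric involutions with $pq=\gamma_9$. Since $p$, $q$ and $pq$ are traceless, the joint eigenspaces give an orthogonal decomposition
\[
S=S^{++}\oplus S^{+-}\oplus S^{-+}\oplus S^{--}
\]
into 4-dimensional summands; the first sign refers to $p$ and the second to $q$. The matrices $\gamma_1,\dots,\gamma_4$ change only the first sign, and $\gamma_5,\dots,\gamma_8$ change only the second.

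Put $\sigma_a=\gamma_1\gamma_{a+1}$. These matrices anticommute, square to $-1$, and commute with $p$ and $q$. We have $\gamma_3\gamma_4=p\sigma_1$, $\gamma_4\gamma_2=p\sigma_2$ and $\gamma_2\gamma_3=p\sigma_3$. Hence
\begin{equation}
\label{eq:omega}
\gamma(\omega_a)=(1+p)\sigma_a,
\end{equation}
while the anti-self-dual forms in $dx_1,\dots,dx_4$ act by linear combinations of the $(1-p)\sigma_a$. Thus a non-zero anti-self-dual form annihilates $S^{++}\oplus S^{+-}$, and acts invertibly on each of $S^{-+}$ and $S^{--}$.

\begin{definition}[Instanton wave]
\label{def:instanton}
Let $\beta\not\equiv0$ be a closed anti-self-dual 2-form on $\R^4$, with coordinates $x_1,\dots,x_4$, such that $\beta(0)=0$. Let $B_0$ and $\xi_0$ be a constant 2-form and a constant 3-form on $\R^9$. An \emph{instanton wave} is a wave with
\[
A=\alpha+\sum_{i<j}(B_0)_{ij}\,x_i\,dx_j,\qquad B=\beta+B_0,\qquad \xi=\beta\wedge dx^9+\xi_0,
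\]
where $\alpha$ is a primitive of $\beta$ on $\R^4$. We write $\theta_0=\gamma(\xi_0)$, $b_0=\gamma(B_0)$ and $L_0=\theta_0-b_0$.
\end{definition}

\begin{example}
\label{ex:beta}
The simplest choice is
\[
\alpha=\tfrac12(x_1^2-x_2^2)\,dx_3+x_1x_2\,dx_4,\qquad
\beta=x_1(dx^{13}-dx^{42})+x_2(dx^{14}-dx^{23}).
\]
More generally, with $z_1=x_1+\sqrt{-1}\,x_2$ and $z_2=x_3+\sqrt{-1}\,x_4$, one may take $\beta=\operatorname{Re}\bigl(h(z_1)\,dz_1\wedge d\bar z_2\bigr)$ for any entire function $h\not\equiv0$ with $h(0)=0$.
\end{example}

For an instanton wave,
\begin{equation}
\label{eq:thetab}
\theta=\theta_0+\gamma(\beta)\gamma_9,\qquad b=b_0+\gamma(\beta),\qquad L=L_0+\gamma(\beta)(\gamma_9-1).
\end{equation}
Since $\gamma_9=-1$ on $S^{-+}$ and $\gamma_9=1$ on $S^{--}$, we obtain
\begin{equation}
\label{eq:V}
L(0)=L_0\qandq V=S^{-+}.
\end{equation}

\paragraph{Field equations and non-standard spinors}
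Under a mild condition on $L_0$, the instanton drops out of the equation for $H$.

\begin{lemma}
\label{lem:instfield}
Suppose that $L_0(S^{--})\perp S^{--}$. Then the instanton wave is a background if and only if $\Delta H=|B_0|^2-|\xi_0|^2$.
\end{lemma}

\begin{proof}
A closed anti-self-dual form is coclosed, so $B$ and $\xi$ are closed and coclosed. By \eqref{eq:so16},
\begin{align*}
|B|^2-|\xi|^2-|B_0|^2+|\xi_0|^2
&=2\langle B_0,\beta\rangle-2\langle\xi_0,\beta\wedge dx^9\rangle
=\tfrac18\tr\bigl(L_0\,\gamma(\beta)(\gamma_9+1)\bigr).
\end{align*}
The matrix $\gamma(\beta)(\gamma_9+1)$ preserves $S^{--}$ and annihilates its orthogonal complement. So the trace vanishes, and Lemma~\ref{lem:field} gives the claim.
\end{proof}

\begin{lemma}
\label{lem:confine}
If $(\chi,\eta)$ is a Killing spinor of an instanton wave, then $\eta=\eta(u)$ takes values in $S^{++}$. Moreover, the restrictions of $L$, $Q$ and $X_i$ to $S^{++}$ are independent of $x$.
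\end{lemma}

\begin{proof}
By \eqref{eq:eta}, both $\eta$ and $Q\eta$ are independent of $x$. So \eqref{eq:thetab} gives $(\gamma_9+3)\gamma(\beta)\eta=0$ at every $x$, and therefore $\eta=\eta^{++}+\eta^{+-}\in S^{++}\oplus S^{+-}$.

For any $\eta$ in $S^{++}\oplus S^{+-}$ we have $\gamma(\beta)\eta=0$. Hence \eqref{eq:LQX} and \eqref{eq:commutator} give
\begin{equation}
\label{eq:Xvar}
\bigl(X_i(x)-X_i(0)\bigr)\eta
=\tfrac18(\gamma_9+1)\,[\gamma(\beta),\gamma_i]\,\eta
=-\tfrac14\beta_{ij}(\gamma_9+1)\gamma_j\eta
=-\tfrac12\beta_{ij}\gamma_j\eta^{+-}.
\end{equation}
For a Killing spinor, $\partial_k(X_i\eta)=\partial_k\partial_i\chi$ is symmetric in $i$ and $k$. As $d\beta=0$, this says
\[
0=(\partial_k\beta_{ij}-\partial_i\beta_{kj})\gamma_j\eta^{+-}=-\gamma(d\beta_{ki})\,\eta^{+-},
\]
where $d\beta_{ki}$ is the differential of the function $\beta_{ki}$. Some $d\beta_{ki}$ is non-zero at some point, and non-zero 1-forms act invertibly. Hence $\eta^{+-}=0$. The last statement follows from \eqref{eq:thetab} and \eqref{eq:Xvar}.
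\end{proof}

\section{Backgrounds with a prescribed number of Killing spinors}
\label{sec:examples}

Fix $\beta$ as in Definition~\ref{def:instanton}. It remains to choose $L_0\in\so(S)$ and $H$. In \S\ref{subsec:low} we use $L_0$ to enlarge $\widehat V$ one dimension at a time, and $H$ to exclude non-standard spinors. In \S\ref{subsec:high} we keep $\widehat V=V$ and arrange for one, two, three or four non-standard spinors. The results are combined in \S\ref{subsec:main}.

\subsection{At most twelve Killing spinors}
\label{subsec:low}

\begin{theorem}[Theorem~\ref{thmB}]
\label{thm:low}
For every $0\le N\le12$ there is an instanton wave, with $H$ a quadratic form in $x_5,x_6$, which is a background with exactly $N$ Killing spinors. All of them are standard.
\end{theorem}

\begin{proof}
Choose a unit vector $f_0\in S^{-+}$ and an orthonormal basis $f_1,\dots,f_{12}$ of $(S^{-+})^\perp$ such that $f_2,f_4,f_6,f_8$ span $S^{--}$. Put $r=12-N$ and
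\[
L_0=\sum_{n=1}^{r}\bigl(f_nf_{n-1}^{\mathsf T}-f_{n-1}f_n^{\mathsf T}\bigr)\in\so(S).
\]
By \eqref{eq:so16}, there are unique constant forms $B_0$ and $\xi_0$ with $L_0=\gamma(\xi_0)-\gamma(B_0)$. For a constant $\lambda>0$ to be chosen, let
\[
H=\lambda(x_5^2-x_6^2)+\tfrac12\bigl(|B_0|^2-|\xi_0|^2\bigr)x_6^2 .
\]
The matrix $L_0$ maps each $f_n$ with $n$ even into the span of those with $n$ odd. So $L_0(S^{--})\perp S^{--}$, and the wave is a background by Lemma~\ref{lem:instfield}.

Next, $L_0$ annihilates $S^{-+}\cap f_0^\perp$, and the vectors $L_0^nf_0$ span $\operatorname{span}(f_0,\dots,f_r)$. By \eqref{eq:V},
\[
\widehat V=S^{-+}\oplus\operatorname{span}(f_1,\dots,f_r).
\]
Lemma~\ref{lem:standard} gives exactly $12-r=N$ standard Killing spinors.

Finally, let $(\chi,\eta)$ be any Killing spinor. Compute $\partial_u\partial_5\chi$ in both orders from \eqref{eq:eta} and \eqref{eq:chi}. Since $\partial_5L=0$ and $\partial_5\gamma(dH)=2\lambda\gamma_5$, we find
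\[
6\lambda\,\gamma_5\eta=(X_5Q+3LX_5)\,\eta .
\]
The matrix on the right does not involve $\lambda$. Choose $6\lambda$ larger than its operator norm at $x=0$. As $\gamma_5$ is orthogonal, $\eta$ vanishes at $x=0$ for every $u$. Since $\eta$ is independent of $x$, the spinor is standard.
\end{proof}

Together with Proposition~\ref{prop:gap} and the example of flat space, this proves Theorem~\ref{thmB}.

\subsection{Thirteen to sixteen Killing spinors}
\label{subsec:high}

\paragraph{Three commuting involutions}
Define
\[
\iota_a=\gamma_8\gamma_{4+a}\,\sigma_a=\gamma_8\gamma_{4+a}\gamma_1\gamma_{a+1}.
\]
These are symmetric involutions. They commute with one another and with $p$ and $q$, because any two of these five monomials have an even number of factors in common. Since $\sigma_1\sigma_2\sigma_3=p$ and $(\gamma_8\gamma_5)(\gamma_8\gamma_6)(\gamma_8\gamma_7)=-q$, we have
\[
\iota_1\iota_2\iota_3=-pq .
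\]
Every non-empty product of distinct elements of $\{p,q,\iota_1,\iota_2\}$ is, up to sign, a non-trivial monomial in $\gamma_1,\dots,\gamma_8$, and so is traceless. The sixteen joint eigenspaces of these four involutions are therefore lines. This proves the following.

\begin{lemma}
\label{lem:spectrum}
Let $J=\sum_am_a\iota_a$ with $m_a\in\R$. The eigenvalues of the symmetric endomorphism $J|_{S^{++}}$, counted with multiplicity, are the four numbers $s_1m_1+s_2m_2+s_3m_3$ with $s\in\{\pm1\}^3$ and $s_1s_2s_3=-1$.
\end{lemma}

Counting common factors also gives the commutation rules
\begin{equation}
\label{eq:rules}
J\gamma_9=\gamma_9J,\quad
J\gamma_8=-\gamma_8J,\quad
J\gamma_{4+a}=\gamma_{4+a}(J-2m_a\iota_a),\quad
J\sigma_a=\sigma_a(2m_a\iota_a-J).
\end{equation}
The matrices $\gamma_8\gamma_{4+a}$ and $\sigma_a$ commute and square to $-1$, so
\begin{equation}
\label{eq:products}
\gamma_8\gamma_{4+a}\iota_a=-\sigma_a
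\qandq
\gamma_8\sigma_a\iota_a=-\gamma_{4+a}.
\end{equation}

\paragraph{The second family}
We now choose the constant flux so that the non-standard Killing spinors correspond to an eigenspace of $J$.

\begin{theorem}[Theorem~\ref{thmC}]
\label{thm:high}
For $m_0,\dots,m_3\in\R$, the instanton wave with
\[
B_0=-m_0\,dx^{89},\qquad
\xi_0=m_0\,dx^{567}+\sum_am_a\,\omega_a\wedge dx^{4+a},\qquad
H=-\sum_am_a^2x_{4+a}^2
\]
is a background. Its Killing spinors are exactly the pairs
\begin{equation}
\label{eq:solutions}
\Bigl(e^{-uL_0/4}\chi_0+\tfrac12\sum_am_ax_{4+a}\,\sigma_a\eta,\ \ \eta\Bigr)
\end{equation}
with constant $\chi_0\in(S^{-+})^\perp$ and constant $\eta\in S^{++}$ satisfying $J\eta=m_0\eta$. Consequently,
\[
N=12+\dim\ker\bigl((J-m_0)|_{S^{++}}\bigr).
\]
\end{theorem}

\begin{proof}
We have $\gamma_5\gamma_6\gamma_7=\gamma_8q$ and $\sigma_a\gamma_{4+a}=\gamma_8\iota_a$. With \eqref{eq:omega}, this gives
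\[
\theta_0=\gamma_8\bigl(m_0q+(1+p)J\bigr)
\qandq
b_0=-m_0\gamma_8\,pq .
\]
Therefore
\begin{equation}
\label{eq:L0}
L_0=\gamma_8(1+p)(J+m_0q),\qquad
\theta_0+b_0=\gamma_8\bigl(m_0q(1-p)+(1+p)J\bigr),
\end{equation}
and, on $S^{++}$,
\begin{equation}
\label{eq:Q0}
Q=2\gamma_8(J-m_0),\qquad \theta_0-3b_0=2\gamma_8(J+2m_0).
\end{equation}

\smallskip\noindent\emph{Field equations and standard spinors.}
By \eqref{eq:L0}, $L_0$ annihilates $S^{-+}\oplus S^{--}$. Also $|B_0|^2-|\xi_0|^2=-2\sum_am_a^2=\Delta H$. So the wave is a background by Lemma~\ref{lem:instfield}. Moreover $\widehat V=V=S^{-+}$. By the proof of Lemma~\ref{lem:standard}, the standard Killing spinors are the pairs \eqref{eq:solutions} with $\eta=0$.

\smallskip\noindent\emph{The condition on $\eta$ is necessary.}
Let $(\chi,\eta)$ be a Killing spinor. By Lemma~\ref{lem:confine}, $\eta(u)\in S^{++}$ for all $u$. Then \eqref{eq:eta} and \eqref{eq:Q0} give
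\[
6\,\partial_u\eta=\gamma_8(J-m_0)\eta .
\]
The left-hand side lies in $S^{++}$ and the right-hand side in $S^{+-}$. So both vanish: $\eta$ is constant and $J\eta=m_0\eta$.

\smallskip\noindent\emph{The condition on $\eta$ is sufficient.}
Let $\eta\in S^{++}$ be constant with $J\eta=m_0\eta$. Then \eqref{eq:eta} holds by \eqref{eq:Q0}. By Lemma~\ref{lem:confine}, we may evaluate $X_i\eta$ at $x=0$, where
\[
X_i\eta=\tfrac18(\theta_0+b_0)\gamma_i\eta+\tfrac14m_0\gamma_i\gamma_8\eta .
\]
If $i\le4$, then $\gamma_i\eta$ lies in $S^{-+}$, on which $\theta_0+b_0=2m_0\gamma_8$. So $X_i\eta=0$. If $i\ge5$, then $p=1$ on $\gamma_i\eta$, and
\[
X_i\eta=\tfrac14\bigl(\gamma_8J\gamma_i+m_0\gamma_i\gamma_8\bigr)\eta .
\]
Now \eqref{eq:rules} and \eqref{eq:products} give
\[
X_8\eta=X_9\eta=0
\qandq
X_{4+a}\eta=-\tfrac12m_a\gamma_8\gamma_{4+a}\iota_a\eta=\tfrac12m_a\sigma_a\eta .
\]
Hence $\chi=\frac12\sum_am_ax_{4+a}\sigma_a\eta$ satisfies $\partial_i\chi=X_i\eta$ for all $i$. This $\chi$ takes values in $S^{++}$, on which $L=2\gamma_8(J+m_0)$. Using \eqref{eq:rules} and \eqref{eq:products} once more,
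\[
L\sigma_a\eta=2\gamma_8\sigma_a(2m_a\iota_a-J+m_0)\eta=-4m_a\gamma_{4+a}\eta .
\]
Therefore
\[
L\chi=-2\sum_am_a^2x_{4+a}\gamma_{4+a}\eta=\gamma(dH)\eta .
\]
Since $\partial_u\chi=0$, this is the remaining equation in \eqref{eq:chi}. So $(\chi,\eta)$ is a Killing spinor. Any other Killing spinor with the same $\eta$ differs from it by a standard one, which proves \eqref{eq:solutions}.
\end{proof}

By Lemma~\ref{lem:spectrum}, the formula for $N$ is the one stated in Theorem~\ref{thmC}.

\begin{example}
\label{ex:table}
The four values are attained as follows.
\[
\begin{array}{c|c|c|c}
(m_1,m_2,m_3)&\text{eigenvalues of }J|_{S^{++}}&m_0&N\\\hline
(1,1,1)&-3,\ 1,\ 1,\ 1&-3&13\\
(1,0,0)&-1,\ -1,\ 1,\ 1&1&14\\
(1,1,1)&-3,\ 1,\ 1,\ 1&1&15\\
(0,0,0)&0,\ 0,\ 0,\ 0&0&16
\end{array}
\]
With $\alpha$ as in Example~\ref{ex:beta}, the background with fifteen Killing spinors is
\begin{align*}
g&=2\,du\,(dv+\alpha-x_8\,dx_9)-(x_5^2+x_6^2+x_7^2)\,du^2+\sum_{i=1}^9dx_i^2,\\
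F&=du\wedge\bigl(d\alpha\wedge dx^9+dx^{567}+\omega_1\wedge dx^5+\omega_2\wedge dx^6+\omega_3\wedge dx^7\bigr).
\end{align*}
\end{example}

\subsection{The main theorem and type IIA}
\label{subsec:main}

\begin{theorem}[Theorem~\ref{thmA}]
\label{thm:main}
For every $0\le N\le16$ there is a geodesically complete background on $\R^{11}$, with polynomial coefficients, that has exactly $N$ Killing spinors on every non-empty connected open subset.
\end{theorem}

\begin{proof}
Take the polynomial forms $\alpha$ and $\beta$ of Example~\ref{ex:beta}. Use Theorem~\ref{thm:low} if $N\le12$, and Theorem~\ref{thm:high} with Example~\ref{ex:table} if $13\le N\le16$. In each case $A$ and $\xi$ are polynomial and $H$ is a quadratic form. Completeness follows from Lemma~\ref{lem:field}, and the local count from Lemma~\ref{lem:local}.
\end{proof}

We use the standard Kaluza--Klein correspondence in the following form; see \cite{GH02} for its use with waves. Suppose that a background is invariant under a free and proper action of $\R$ generated by a spacelike Killing field $K$. Then the quotient is a type IIA background, whose Killing spinors correspond bijectively to the eleven-dimensional Killing spinors with vanishing spinorial Lie derivative along $K$.

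\begin{corollary}
\label{cor:IIA}
For every $0\le N\le16$ there is a type IIA background on $\R^{10}$ with exactly $N$ Killing spinors.
\end{corollary}

\begin{proof}
In the backgrounds of Theorem~\ref{thm:main}, the coefficients of $A$, $H$ and $\xi$ are independent of $x_9$. So $K=\partial_9$ is a Killing field of unit length that preserves $F$ and the frame \eqref{eq:frame}. The spinorial Lie derivative along $K$ is therefore $\partial_9$ applied to the components $(\chi,\eta)$. Standard Killing spinors are independent of $x$, and the spinors \eqref{eq:solutions} are independent of $x_9$. Hence all $N$ Killing spinors descend to the quotient.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{Afterword}
\section*{Afterword}

The argument for \eqref{eq:Duff} uses splittings of spacetime with at least three external dimensions. Duff and Liu noted that the structure groups for one or two external dimensions would permit more values of $N$, and suggested that the corresponding subgroups might not occur as holonomy groups \cite[\S5]{DL}. Theorem~\ref{thmA} shows that no such restriction on $N$ exists up to sixteen. In our first family this is visible in \eqref{eq:so16}: rotation and flux together fill out all of $\so(16)$.

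Two questions in this range are left open by our construction. Every example here has a parallel null vector field and a null 4-form, and we do not know whether $N=13$ or $N=15$ can occur without these. We have also not treated type IIB. There T-duality transports the Killing spinors that are invariant along the dualised direction, but one must still exclude new non-invariant ones.

\appendix
\section{Connection and curvature of a wave}
\label{app:connection}

The non-zero brackets of the frame \eqref{eq:frame} are $[E_i,E_j]=-B_{ij}E_-$ and $[E_+,E_i]=\frac12\partial_iH\,E_-$. The connection defined by $\nabla E_-=0$, by $\nabla_{E_-}E_+=\nabla_{E_-}E_i=0$, and by
\begin{equation}
\label{eq:LC}
\begin{aligned}
\nabla_{E_+}E_+&=-\tfrac12\partial_jH\,E_j, &\qquad
\nabla_{E_+}E_i&=\tfrac12B_{ij}E_j+\tfrac12\partial_iH\,E_-,\\
\nabla_{E_i}E_+&=\tfrac12B_{ij}E_j, &
\nabla_{E_i}E_j&=-\tfrac12B_{ij}E_-
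\end{aligned}
\end{equation}
is metric and torsion-free, so it is the Levi-Civita connection.

On spinors, $\nabla_X=X+\Sigma_X$, where $\Sigma_X$ is the bivector whose Clifford commutator with each frame field $E$ is $\nabla_XE$. From \eqref{eq:LC},
\begin{equation}
\label{eq:spin}
\Sigma_{E_-}=0,\qquad
\Sigma_{E_i}=-\tfrac14B_{ij}\,E_-\cdot E_j,\qquad
\Sigma_{E_+}=-\tfrac18B_{jk}\,E_j\cdot E_k+\tfrac14\partial_jH\,E_-\cdot E_j .
\end{equation}

Since $E_-$ and $du$ are parallel, $\Ric(Y,Z)=g(R(E_i,Y)Z,E_i)$, and $\Ric(E_-,\cdot)=0$. Modulo $E_-$, we have $R(E_i,E_j)E_k\equiv0$ and
\[
R(E_i,E_+)E_+\equiv-\tfrac12\partial_i\partial_jH\,E_j-\tfrac14B_{ij}B_{jk}E_k,\qquad
R(E_i,E_k)E_+\equiv\tfrac12(\partial_iB_{kj}-\partial_kB_{ij})E_j .
\]
The only components of the Ricci tensor that can be non-zero are therefore
\begin{equation}
\label{eq:ricci}
\Ric(E_+,E_+)=\tfrac12\bigl(|B|^2-\Delta H\bigr)
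\qandq
\Ric(E_k,E_+)=\tfrac12\partial_iB_{ki}.
\end{equation}

\phantomsection
\end{document}
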